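\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{notation*}{Notation}

\newcounter{claim}[lemma]
\renewcommand{\theclaim}{(\thelemma.\arabic{claim})}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent\textbf{\theclaim}\ \itshape}{\par\medskip}
\newcommand{\qedc}{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ov}{\overline}

\begin{document}

\title{Special local Moufang sets: The root groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root groups of a special Moufang set are conjectured to be abelian. We show that the corresponding statement for local Moufang sets is false, even for finite ones. For algebraic local Moufang sets in characteristic $0$ we find the statement which replaces it: the root groups have nilpotency class at most $2$, and every unipotent group of class at most $2$ is contained in such a root group.
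\end{abstract}

\maketitle

\section{Introduction}

In what follows groups act on the right, $X$ is a set, and $\sim$ is an equivalence relation on $X$ with at least three classes. The class of $x\in X$ is written $\ov x$, and $\ov X$ is the set of all classes. A \emph{local Moufang set} on $X$, in the sense of De Medts and Rijcken \cite{DR1}, is a family $(U_x)_{x\in X}$ of groups of permutations of $X$ preserving $\sim$ such that
\begin{itemize}
\item[(i)] $U_x$ fixes $x$ and is regular on $X\setminus \ov x$;
\item[(ii)] the group induced by $U_x$ on $\ov X$ depends only on $\ov x$ and is regular on $\ov X\setminus\{\ov x\}$; and
\item[(iii)] $U_x^g=U_{xg}$ for all $x\in X$ and all $g\in G=\langle U_y\mid y\in X\rangle$.
\end{itemize}
The $U_x$ are the \emph{root groups}. When $\sim$ is equality we recover the \emph{Moufang sets} of Tits \cite{Ti}, which axiomatize the simple algebraic groups of relative rank one. The basic local example is the projective line over a commutative local ring $A$, with $G=\PSL_2(A)$.

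A local Moufang set is \emph{special} if, for all $x\not\sim y$, $a\in U_x$ and $b\in U_y$,
$$ya=xb\quad\text{implies}\quad ya^{-1}=xb^{-1}.$$
In the additive notation of \cite{DR1}, with $\tau\in G$ exchanging the two base points, this says that $(-z)\tau=-(z\tau)$ for all units $z$. The condition goes back to Timmesfeld's work on abstract rank one groups \cite{Tim}.

One of the main conjectures about Moufang sets asserts that the special ones have abelian root groups (see, for instance, \cite[Conjecture 1.4.10]{R}). The converse, for proper Moufang sets, is a theorem of Segev \cite{S}. De Medts, Segev and Tent \cite{DST} proved the conjecture when a root group contains an involution and when the $\mu$-maps are involutions. It follows from the irreducibility theorem of Segev and Weiss \cite{SW} that it holds whenever the root groups are nilpotent.

The same question can be asked about local Moufang sets, and it bears directly on their structure theory. The characterizations in \cite{DR1,DR2} of the examples coming from local rings and from local Jordan pairs assume both that the local Moufang set is special and that its root groups are abelian. As far as we know, it has not been decided whether the first assumption implies the second, and no bound has been given for the class of a nilpotent root group in a special local Moufang set. Here we answer the first question and, in the algebraic setting, determine the best bound.

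Let $k$ be an algebraically closed field of characteristic $0$. We call a local Moufang set \emph{algebraic} over $k$ provided
\begin{itemize}
\item $X$ is an irreducible variety over $k$ in which every class $\ov x$ is closed; and
\item each $U_x$ is a unipotent algebraic group acting morphically on $X$.
\end{itemize}
For a commutative ring $A$, the group of upper unitriangular $3\times3$ matrices over $A$ is denoted by $\UT_3(A)$.

\begin{theorem*}
Let $k$ be an algebraically closed field of characteristic $0$.
\begin{itemize}
\item[(i)] The root groups of a special local Moufang set which is algebraic over $k$ have nilpotency class at most $2$.
\item[(ii)] For every commutative local ring $A$ in which $6$ is invertible, there is a special local Moufang set whose root groups are isomorphic to the non-abelian group $\UT_3(A)$. It is finite if $A$ is finite, and algebraic over $k$ if $A$ is a finite-dimensional $k$-algebra.
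\end{itemize}
\end{theorem*}

Part (i) is Proposition~\ref{prop:class2}. Its proof studies a group $D$ generated by the power maps of the root groups along a projective line in $X$. Although $D$ is not assumed to preserve the family of root groups, we show that it is centralized by certain inner automorphisms of a root group. This reduces the problem to a polynomial identity in the adjoint representation. Part (ii) is Proposition~\ref{prop:example}, where $X$ is a coset space for the extension of $\SL_2(A)$ by the sum of the modules of binary cubic and binary linear forms. For each prime $p\ge5$ it gives an example on $p^2(p+1)$ points with extraspecial root groups of order $p^3$.

Together the two parts determine which groups lie inside root groups.

\begin{corollary*}
A unipotent group over $k$ embeds in a root group of a special algebraic local Moufang set if and only if it has class at most $2$. For $p\ge5$, every finite $p$-group of class at most $2$ embeds in a root group of a finite special local Moufang set.
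\end{corollary*}

The bound in (i) depends on the local Moufang set being special: without this hypothesis every class occurs, as we note after Lemma~\ref{lem:construct}. The relation $\sim$ is non-trivial in all our examples, so the conjecture for Moufang sets themselves is not settled here. Nor do we prove a bound for the class in the finite case.

\begin{notation*}
In Sections~\ref{sec:prelim} and \ref{sec:reduction}, $(U_x)_{x\in X}$ is a special local Moufang set which is algebraic over $k$, and $\Aut(X)$ is the group of all automorphisms of the variety $X$. For $u\in U_x$ and $s\in k$ we put
$$u^s=\exp(s\log u).$$
\end{notation*}

Observe that $G\le\Aut(X)$. As $X\setminus\ov x$ is open and dense, two elements of $\Aut(X)$ which agree on $X\setminus \ov x$ are equal. We use this without further comment.

\section{Preliminaries}\label{sec:prelim}

Our first lemma collects some standard consequences of working in characteristic $0$.

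\begin{lemma}\label{lem:basic}
Suppose that $x\not\sim y$, $u\in U_x$ and $s\in k^\times$.
\begin{itemize}
\item[(i)] The orbit map $U_x\to X\setminus\ov x$, $v\mapsto yv$, is an isomorphism of varieties.
\item[(ii)] $(u^s)^g=(u^g)^s$ for all $g\in G$.
\item[(iii)] $yu\sim y$ if and only if $yu^s\sim y$.
\end{itemize}
\end{lemma}

\begin{proof}
The orbit map is a bijective morphism onto a homogeneous variety and $k$ has characteristic $0$. This gives (i). By (i), conjugation by $g$ is an isomorphism of algebraic groups from $U_x$ to $U_{xg}$, and so (ii) holds. The stabilizer of $\ov y$ in $U_x$ is a closed subgroup, and is therefore the image under $\exp$ of a subalgebra of $\Lie(U_x)$. This yields (iii).
\end{proof}

The following fact about $2$-Engel Lie algebras is classical.

\begin{lemma}\label{lem:engel}
If $\mathfrak u$ is a Lie algebra over $k$ with $(\ad e)^2=0$ for all $e\in\mathfrak u$, then $[[\mathfrak u,\mathfrak u],\mathfrak u]=0$.
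\end{lemma}

\begin{proof}
The trilinear map $(e_1,e_2,e_3)\mapsto[[e_1,e_2],e_3]$ vanishes if $e_1=e_2$ or $e_2=e_3$, so it is alternating. The Jacobi identity now reads $3[[e_1,e_2],e_3]=0$.
\end{proof}

For Moufang sets and rational exponents, the identities in the next lemma are due to De Medts and Segev \cite{DS}; for local versions see \cite{DR1,DR2}. We include a proof in the form that we need.

\begin{lemma}\label{lem:powers}
Suppose that $x\not\sim y$, $a\in U_x$, $b\in U_y$ and $ya=xb$. Set $\mu=ab^{-1}a$. Then
\begin{itemize}
\item[(i)] $\mu$ exchanges $x$ and $y$, $a^\mu=b^{-1}$ and $b^\mu=a^{-1}$; and
\item[(ii)] $ya^s=xb^{1/s}$ for all $s\in k^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
As the local Moufang set is special, $ya^{-1}=xb^{-1}$. Hence
$$y\mu=xa=x,\qquad x\mu=xb^{-1}a=y\qquad\text{and}\qquad (ya^{-1})\mu=ya=xb.$$
Since $a$ maps $ya^{-1}$ to $y$, the element $a^\mu$ of $U_y$ maps $xb$ to $x$. Therefore $a^\mu=b^{-1}$. The element $b^\mu$ of $U_x$ maps $y=x\mu$ to
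$$(xb)\mu=(ya)\mu=xa^\mu=xb^{-1}=ya^{-1},$$
and so $b^\mu=a^{-1}$. Thus (i) holds.

Both sides of the equation in (ii) are morphisms from $k^\times$ to $X$, so it is enough to consider positive integers $s$. We argue by induction, simultaneously for all pairs $(a,b)$ with $ya=xb$. The case $s=1$ is the hypothesis. Assume the result for $s=n$. Applying $\mu$ to $ya^n=xb^{1/n}$ and using (i) gives $ya^n\mu=ya^{-1/n}$, that is,
$$ya^{n+1}b^{-1}=ya^{-(n+1)/n}.$$
Put $a_1=a^{(n+1)/n}$. As $ya=xb\not\sim y$, Lemma~\ref{lem:basic}(iii) shows that $ya_1\not\sim y$, and so $ya_1=xb_1$ for some $b_1\in U_y$. The inductive hypothesis for $(a_1,b_1)$ gives $ya^{n+1}=xb_1^{1/n}$, and we also have $ya_1^{-1}=xb_1^{-1}$. The displayed equation and the regularity of $U_y$ now yield $b_1^{1/n}b^{-1}=b_1^{-1}$. Hence $b=b_1^{(n+1)/n}$ and
$$ya^{n+1}=xb_1^{1/n}=xb^{1/(n+1)},$$
as required.
\end{proof}

For $x\not\sim y$ and $s\in k^\times$, define the \emph{dilation} $d_{x,y}(s):X\to X$ by
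$$yu\mapsto yu^s\quad(u\in U_x)\qquad\text{and}\qquad xv\mapsto xv^{1/s}\quad(v\in U_y).$$
By Lemma~\ref{lem:basic}(i) these formulas define automorphisms of the open sets $X\setminus\ov x$ and $X\setminus\ov y$, which cover $X$. They agree on the intersection by Lemma~\ref{lem:powers}(ii). Hence $d_{x,y}(s)\in\Aut(X)$, with inverse $d_{x,y}(1/s)$.

\begin{lemma}\label{lem:dil}
Suppose that $x\not\sim y$ and $s\in k^\times$. Then
\begin{itemize}
\item[(i)] $d_{y,x}(s)=d_{x,y}(s)^{-1}$, and in particular $d_{y,x}(-1)=d_{x,y}(-1)$;
\item[(ii)] $d_{x,y}(s)^g=d_{xg,yg}(s)$ for all $g\in G$;
\item[(iii)] the fixed points of $d_{x,y}(2)$ are precisely $x$ and $y$; and
\item[(iv)] if $\iota=d_{x,y}(-1)$ and $z\not\sim x$, then $d_{x,z}(s)^\iota=d_{x,z\iota}(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) are immediate from the definition, and (ii) follows from Lemma~\ref{lem:basic}(ii). For (iv), identify $yu$ with $u\in U_x$. Then $\iota$ acts on $U_x$ by inversion and $d_{x,z}(s)$ acts by $u\mapsto z(z^{-1}u)^s$. Thus $d_{x,z}(s)^\iota$ sends $u$ to
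$$\bigl(z(z^{-1}u^{-1})^s\bigr)^{-1}=(uz)^sz^{-1}=z^{-1}(zu)^s,$$
which is the image of $u$ under $d_{x,z^{-1}}(s)$.
\end{proof}

\section{The reduction to class $2$}\label{sec:reduction}

Fix inequivalent points $\infty$ and $o$, and put $U=U_\infty$ and $\iota=d_{\infty,o}(-1)$. We identify $X\setminus\ov\infty$ with $U$ by means of $u\mapsto ou$. Then $U$ acts on this set by right multiplication, $\iota$ acts by inversion, and the tangent space of $X$ at $o$ is $\Lie(U)$.

\begin{lemma}\label{lem:quadratic}
Suppose that $a\in U$ and $oa\not\sim o$. Then $a$ acts quadratically on $\Lie(U)$, that is, $(\ad\log a)^2=0$.
\end{lemma}

\begin{proof}
For $t\in k$, set $z_t=oa^t$, and let
$$K=\{\infty\}\cup\{z_t\mid t\in k\}.$$
By Lemma~\ref{lem:basic}(iii), distinct points of $K$ are inequivalent. So we may define
$$D=\langle d_{x,y}(s)\mid x,y\in K,\ x\ne y,\ s\in k^\times\rangle\quad\text{and}\quad C=C_{\Aut(X)}(D).$$
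For $t\in k$, we also put
$$c_t=(\iota a^t)^2\qquad\text{and}\qquad\theta_t=\iota\,d_{\infty,z_t}(-1)\in D.$$
On $U$ these maps are given by
$$c_t:u\mapsto a^{-t}ua^t,\qquad \theta_t:u\mapsto a^tua^t,\qquad d_{\infty,z_t}(s):u\mapsto a^t(a^{-t}u)^s.$$
In particular $c_rc_t=c_{r+t}$, and $c_r$ commutes with $a^t$ and with $d_{\infty,z_t}(s)$.

\begin{claim}\label{clm:central}
$c_r\in C$ for all $r\in k$.
\end{claim}

Let $s,t\in k^\times$. Since $\iota=d_{o,\infty}(-1)$, parts (iv), (ii) and (i) of Lemma~\ref{lem:dil} give in turn
$$d_{o,z_t}(s)^{\iota a^t}=d_{o,z_{-t}}(s)^{a^t}=d_{z_t,o}(s)=d_{o,z_t}(s)^{-1}.$$
So $\iota a^t$ inverts $d_{o,z_t}(s)$, and its square $c_t$ centralizes $d_{o,z_t}(s)$. The set of $r\in k$ for which $c_r$ centralizes $d_{o,z_t}(s)$ is a closed subgroup of the additive group of $k$. It contains $t\ne0$ and $k$ has characteristic $0$, so it is all of $k$. Conjugating by $a^{t'}$, we find that each $c_r$ centralizes $d_{z_{t'},z_{t'+t}}(s)$ for all $t'\in k$. We already know that it centralizes the dilations $d_{\infty,z_{t'}}(s)$. With Lemma~\ref{lem:dil}(i), this accounts for all the generators of $D$.\qedc

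\begin{claim}\label{clm:kappa}
There exists $\kappa\in C$ with $o\kappa=o$ and $c_1^\kappa=c_4$.
\end{claim}

Choose $b\in U_o$ with $oa=\infty b$, and let $\mu=ab^{-1}a$. By Lemma~\ref{lem:powers}, $\mu$ exchanges $o$ and $\infty$, and
$$z_t\mu=\infty b^{-t}=z_{-1/t}\qquad(t\ne0).$$
Hence $\mu$ stabilizes $K$. By Lemma~\ref{lem:dil}(ii) it normalizes $D$, and so also $C$ and the group $DC$.

Comparing their actions on $U$ shows that $a^{2t}=\theta_tc_t$. Therefore \ref{clm:central} implies that $a^t\in DC$ for all $t\in k$, and then $b^{-t}=(a^t)^\mu\in DC$ as well.

Now $oa^2=\infty b^{1/2}$. Applying Lemma~\ref{lem:powers} to the pair $(a^2,b^{1/2})$, we see that $\mu'=a^2b^{-1/2}a^2$ exchanges $o$ and $\infty$ and maps $z_t$ to $z_{-4/t}$ for $t\neq 0$. It follows that
$$h=\mu^{-1}\mu'\in G\cap DC$$
fixes $o$ and $\infty$ and maps $z_1$ to $z_4$. Thus $\iota^h=\iota$ and $a^h=a^4$, and so $c_1^h=c_4$. Write $h=\delta\kappa$ with $\delta\in D$ and $\kappa\in C$. As $\delta$ centralizes $c_1$ by \ref{clm:central}, we get $c_1^\kappa=c_4$.

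Finally, $\kappa$ centralizes $d_{\infty,o}(2)$ and $d_{z_1,o}(2)$. By Lemma~\ref{lem:dil}(iii) it stabilizes both $\{\infty,o\}$ and $\{z_1,o\}$, and so it fixes $o$.\qedc

Consider the element $\sigma=d_{\infty,z_{-2}}(2)\,\theta_{-1}$ of $D$. The first factor maps $u\in U$ to $ua^2u$, and therefore
$$u\sigma=a^{-1}ua^2ua^{-1}=(a^{-1}ua)(aua^{-1}).$$
In particular $\sigma$ fixes $o$. Let $E$ be the differential of $c_1$ at $o$, so that $E=\exp(-\ad\log a)$. The differential of multiplication in $U$ at the identity is addition. Hence the differential of $\sigma$ at $o$ is $E+E^{-1}$.

By \ref{clm:kappa}, the differential of $\kappa$ at $o$ is an invertible linear map of $\Lie(U)$ which conjugates $E$ to $E^4$. As $\kappa$ centralizes $\sigma$, this map also centralizes $E+E^{-1}$. We conclude that
$$0=E^4+E^{-4}-E-E^{-1}=E^{-4}(E^3-1)(E^5-1).$$
Since $E$ is unipotent, $1+E+E^2$ and $1+E+\dots+E^4$ are invertible. Thus $(E-1)^2=0$, and the lemma follows.
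\end{proof}

We can now establish part (i) of the Main Theorem.

\begin{proposition}\label{prop:class2}
The root groups of a special local Moufang set which is algebraic over $k$ have class at most $2$.
\end{proposition}

\begin{proof}
The elements $e\in\Lie(U)$ with $o\exp(e)\not\sim o$ form an open subset of $\Lie(U)$, and this subset is non-empty because $|\ov X|\ge3$. By Lemma~\ref{lem:quadratic} the polynomial identity $(\ad e)^2=0$ holds on it, and hence on all of $\Lie(U)$. Lemma~\ref{lem:engel} now shows that $\Lie(U)$, and so $U$, has class at most $2$.
\end{proof}

\section{$U\cong\UT_3(A)$}\label{sec:examples}

We turn to the examples. Let $A$ be a commutative local ring with maximal ideal $\mathfrak m$ and residue field $F$. Put $L=\SL_2(A)$, let $B$ be its subgroup of upper triangular matrices, and set
$$u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad v_t=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
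Let $R=\{u_t\mid t\in A\}$, so that $R^w=\{v_t\mid t\in A\}$. Two matrices in $L$ lie in the same right coset of $B$ exactly when their bottom rows differ by a unit factor.

\begin{lemma}\label{lem:construct}
Suppose that $N$ is a right $AL$-module with $B$-submodules $N_1\le N_2$ such that
$$[N_2,R]\le N_1\qquad\text{and}\qquad N=N_1\oplus N_2w.$$
In $\Gamma=L\ltimes N$, set $Q=BN_2$ and $U=RN_1$, and let $X$ be the set of right cosets of $Q$ in $\Gamma$.
\begin{itemize}
\item[(i)] The groups $U_{Qg}=U^g$, $g\in\Gamma$, act faithfully on $X$ and form a local Moufang set with $\ov X=\mathbb P^1(F)$.
\item[(ii)] Let $M=N_2\cap N_2w$. If $M(u_t-1)=N_1$ for all $t\in A^\times$, then this local Moufang set is special.
\end{itemize}
\end{lemma}

\begin{proof}
Since $B$ normalizes $R$ and $N_1$, and $[N_2,R]\le N_1$, we have $U\trianglelefteq Q$. So $U_{Qg}$ is well defined, it fixes $Qg$, and $U_x^g=U_{xg}$ for all $x\in X$ and $g\in\Gamma$.

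There are natural $\Gamma$-equivariant maps
$$X\longrightarrow B\backslash L\longrightarrow\mathbb P^1(F),$$
the second of which reduces bottom rows modulo $\mathfrak m$. We take the fibres of their composite as the classes of $\sim$. The group induced by $U_x$ on $\mathbb P^1(F)$ is the usual root group of $\PSL_2(F)$ at $\ov x$. It depends only on $\ov x$ and is regular on the remaining points.

Set $\infty=Q$ and $o=Qw$. The cosets of $B$ which do not lie over $\ov\infty$ are those containing a matrix with bottom row $(1,t)$ for some $t\in A$. These are the cosets $Bwu_t$, and $R$ permutes them regularly. The group $N$ fixes each of them and is transitive on the points of $X$ lying over $Bw$, the stabilizer of $o$ in $N$ being $N_2w$. As $N=N_1\oplus N_2w$, the group $N_1$ is regular on these points. Hence $U$ is regular on $X\setminus\ov\infty$. This proves (i).

For (ii), note that $\Gamma$ is transitive on ordered pairs of inequivalent points, so we need only consider the pair $(\infty,o)$. Each point $z$ outside $\ov\infty\cup\ov o$ can be written uniquely as $z=oa=\infty b$ with $a\in U$ and $b\in U^w$. Let $\Sigma$ be the set of those $z$ for which $oa^{-1}=\infty b^{-1}$. As $M$ fixes $o$ and $\infty$, it normalizes $U$ and $U^w$, and therefore leaves $\Sigma$ invariant.

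For $t\in A^\times$, the bottom rows of $wu_t$ and $v_{1/t}$ are $(1,t)$ and $(1/t,1)$. Thus $ou_t=\infty v_{1/t}$. Replacing $t$ by $-t$ gives $ou_t^{-1}=\infty v_{1/t}^{-1}$, and so $ou_t\in\Sigma$.

Now let $z=oa$ be any point outside $\ov\infty\cup\ov o$. Then $a\in u_tN_1$ for some $t\in A^\times$. The hypothesis $M(u_t-1)=N_1$ says that $u_tN_1$ is the set of $M$-conjugates of $u_t$. Hence $a=u_t^m$ for some $m\in M$, and $z=(ou_t)m\in\Sigma$. This proves (ii).
\end{proof}

Suppose that $A$ is a finite-dimensional $k$-algebra and that $N$ is a finite-dimensional rational module for $L$, viewed as an algebraic group over $k$. Then $\Gamma$ is a connected algebraic group, $Q$ is closed, and $U$ is closed and unipotent. Moreover $F=k$ and the map $X\to\mathbb P^1(k)$ is a morphism. So in this case the local Moufang set of Lemma~\ref{lem:construct} is algebraic over $k$.

Let $V_d$ be the module of polynomials of degree at most $d$ in $A[z]$, with
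$$f(z)\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=(\gamma z+\delta)^d f\Bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\Bigr).$$
Thus $u_t$ replaces $z$ by $z+t$, the matrix $\operatorname{diag}(\alpha,\alpha^{-1})$ multiplies $z^j$ by $\alpha^{2j-d}$, and $w$ maps $z^j$ to $(-1)^jz^{d-j}$.

For example, take $A=k$ and $N=V_{2n-1}$, and let $N_1=N_2$ consist of the polynomials of degree less than $n$. Then Lemma~\ref{lem:construct}(i) yields an algebraic local Moufang set with root groups of class $n$. For a special example we use a reducible module.

\begin{proposition}\label{prop:example}
Suppose that $6$ is invertible in $A$. Then there is a special local Moufang set with root groups isomorphic to $\UT_3(A)$. It is finite if $A$ is finite, and algebraic over $k$ if $A$ is a finite-dimensional $k$-algebra.
\end{proposition}

\begin{proof}
Let $N=V_3\oplus V_1$ and, with angle brackets denoting $A$-spans, define
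$$N_1=\langle(1,0),(2z,1)\rangle\quad\text{and}\quad N_2=\langle(1,0),(z,0),(0,1),(z^2,z)\rangle.$$
Plainly $N_1\le N_2$. We verify the hypotheses of Lemma~\ref{lem:construct}.

\begin{claim}\label{clm:sub}
$N_1$ and $N_2$ are $B$-submodules and $[N_2,R]\le N_1$.
\end{claim}

Each of the listed generators is an eigenvector for the diagonal matrices of $L$. Furthermore, $u_t-1$ annihilates $(1,0)$ and $(0,1)$, while
$$(z,0)(u_t-1)=t(1,0)\quad\text{and}\quad (z^2,z)(u_t-1)=t(2z,1)+t^2(1,0).$$
So $[N_2,R]\le N_1$, and the claim follows.\qedc

\begin{claim}\label{clm:sum}
$N=N_1\oplus N_2w$.
\end{claim}

Applying $w$ to the generators of $N_2$ gives
$$N_2w=\langle(z^3,0),(z^2,0),(0,z),(z,-1)\rangle.$$
It therefore suffices to see that $(2z,1)$ and $(z,-1)$ form a basis of $\langle(z,0),(0,1)\rangle$. The relevant determinant is $-3$, which is a unit.\qedc

\begin{claim}\label{clm:onto}
$M(u_t-1)=N_1$ for all $t\in A^\times$.
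\end{claim}

The vectors $(z,-1)$ and $(z^2,z)$ lie in both $N_2$ and $N_2w$. Their images under $u_t-1$ are $t(1,0)$ and $t(2z,1)+t^2(1,0)$, and these span $N_1$ because $t$ is a unit. The reverse inclusion is contained in \ref{clm:sub}.\qedc

By \ref{clm:sub}, \ref{clm:sum}, \ref{clm:onto} and Lemma~\ref{lem:construct}, we obtain a special local Moufang set with root group $U=RN_1$. The vectors $n_1=(2z,1)$ and $n_2=(2,0)$ form a basis of $N_1$, as $2$ is a unit, and they satisfy
$$n_1u_t=n_1+tn_2\qquad\text{and}\qquad n_2u_t=n_2.$$
Hence $U\cong\UT_3(A)$. If $A$ is finite, then so is $X$, and the algebraic case is covered by the remark after Lemma~\ref{lem:construct}.
\end{proof}

Propositions~\ref{prop:class2} and \ref{prop:example} together prove the Main Theorem.

\begin{proof}[Proof of the Corollary]
The condition on the class is necessary by Proposition~\ref{prop:class2}.

Conversely, let $P$ have class at most $2$, and suppose that $P$ is either a unipotent group over $k$ or a finite $p$-group of exponent dividing $p^n$, where $p\ge5$ and $n\ge1$. Put $\Lambda=k$ or $\Lambda=\mathbb Z/p^n\mathbb Z$ accordingly. Using the exponential map in the first case and Baer's correspondence \cite{B} in the second, we may identify $P$ with a Lie algebra $\mathfrak p$ over $\Lambda$ of class at most $2$, the group operation being
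$$x\cdot y=x+y+\tfrac12[x,y].$$
Let $\mathfrak p_1$ and $\mathfrak p_2$ be copies of the $\Lambda$-module $\mathfrak p/[\mathfrak p,\mathfrak p]$, let $\mathfrak p_3$ be a copy of $\mathfrak p$, and write $x_i$ for the image of $x\in\mathfrak p$ in $\mathfrak p_i$. Make
$$A=\Lambda\oplus\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$$
into a commutative $\Lambda$-algebra by setting $x_1y_2=y_2x_1=\frac12[x,y]_3$ and letting all other products between the $\mathfrak p_i$ be zero. This is well defined as $[\mathfrak p,\mathfrak p]$ is central in $\mathfrak p$. Any product of three elements of $\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$ vanishes, so $A$ is associative and local, and $6$ is invertible in $A$. Matrix multiplication shows that
$$x\mapsto\begin{pmatrix}1&x_1&x_3\\0&1&x_2\\0&0&1\end{pmatrix}$$
is an injective homomorphism from $P$ to $\UT_3(A)$. As $A$ is a finite-dimensional $k$-algebra in the first case and is finite in the second, Proposition~\ref{prop:example} completes the proof.
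\end{proof}

\end{document}
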